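\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title[A Heisenberg group solves Markov's problem]
{A Heisenberg group solves Markov's problem about algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a countable subset of a Heisenberg group over $\Z/2\Z$ that is
closed in every Hausdorff group topology but is not algebraic. This gives
a one-page proof, without the continuum hypothesis, of the theorem of
Hesse and Sipacheva that unconditionally closed sets need not be
algebraic. The proof uses only the continuity of the commutator and the
pigeonhole principle.
\end{abstract}

\maketitle

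\section{Introduction}

A subset of a group $G$ is \emph{elementary algebraic} if it has the form
$\{x\in G:w(x)=1\}$, where $w$ is a word in the alphabet
$G\cup\{x^{\pm1}\}$. We call the letters of $w$ that lie in $G$ its
\emph{coefficients}. A set is \emph{algebraic} if it is an intersection of
finite unions of elementary algebraic sets. It is \emph{unconditionally
closed} if it is closed in every Hausdorff group topology on $G$.
Algebraic sets are unconditionally closed, and Markov~\cite{M45} asked
whether the converse holds.

\subsection*{Previous results}
The converse holds for countable groups~\cite{M46}, for abelian groups and
direct sums of countable groups (see~\cite{DS}), for symmetric
groups~\cite{BGP}, and for free groups~\cite{SY}. In general it fails.

\begin{itemize}
\item Sipacheva~\cite{Sip} proved that, under the continuum hypothesis
(CH), some group contains a nonalgebraic unconditionally closed set. She
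uses Shelah's group~\cite{Sh}, which is built by a transfinite iteration
of small cancellation quotients of amalgamated free products. See
Banakh~\cite{Ban} for a refinement of Shelah's construction, also under CH.
\item Hesse's unpublished dissertation~\cite{He} already contains a
counterexample in ZFC. I have not seen the dissertation and rely on the
account in~\cite[Example~1.2]{SY}.
\item Po\'or and Rinot~\cite[Lemma~5.11]{PR} obtained a counterexample of
cardinality $\aleph_1$ in ZFC. They combine small cancellation theory with
colourings that come from walks on ordinals.
\end{itemize}

Each of these proofs constructs an uncountable \emph{nontopologizable}
group, that is, one whose only Hausdorff group topology is discrete. The
nonalgebraic set is then $G\setminus\{1\}$.

\subsection*{What is new}
We show that no nontopologizable group is needed.

\begin{theorem}[ZFC]\label{main}
There is a group $G$ containing a nonalgebraic unconditionally closed set
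$A$. One can take $A$ countable and $G$ nilpotent of class $2$ and of
cardinality $2^{\aleph_0}$.
\end{theorem}

This contains the main theorem of~\cite{Sip}. The main contribution is the
proof. The group and the set are each given by one formula, and the
verification uses no small cancellation theory, no transfinite
construction, and no result from the literature. In addition, I know of no
earlier counterexample in which the group is nilpotent or the set is
countable. Class~$2$ is least possible, by the result on abelian groups
quoted above. Our group is topologizable, so we do not reprove the further
properties of the groups of Shelah, Hesse, and Po\'or and Rinot.

Section~\ref{proof} contains the whole proof of Theorem~\ref{main}.
Section~\ref{aleph} is an optional variant that gives a group of
cardinality $\aleph_1$ in ZFC.

The ingredients are classical. The group is a standard Heisenberg group.
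Encoding a graph by commutation in a group with just two commutators is
familiar from the work of Ehrenfeucht and Faber and of Shelah and
Stepr\=ans on extraspecial groups; see~\cite{SS}. The relation between the
pairs $(i,j)$ and $(j,k)$ used below is that of the shift graph of
Erd\H{o}s and Hajnal~\cite{EH}.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection*{The group and the set}
Let $G$ be the set of triples $(F,S,\eps)$, where $F\subseteq\N$ is
finite, $S\subseteq\N$ is arbitrary, and $\eps\in\Z/2\Z$. Writing $\sd$
for symmetric difference, put
\[
(F,S,\eps)(F',S',\eps')
=\bigl(F\sd F',\ S\sd S',\ \eps+\eps'+|F\cap S'|\bigr).
\]
This product is associative because $|F\cap S|$ modulo $2$ is additive in
each variable with respect to $\sd$. The identity is
$1=(\varnothing,\varnothing,0)$, and the inverse of $(F,S,\eps)$ is
$(F,S,\eps+|F\cap S|)$. Every commutator equals $1$ or the central element
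$z=(\varnothing,\varnothing,1)$, and
\begin{equation}\label{comm}
(F,S,\eps)\text{ and }(F',S',\eps')\text{ commute}
\iff |F\cap S'|+|F'\cap S|\text{ is even}.
\end{equation}
So $G$ is a nilpotent group of class $2$ and cardinality $2^{\aleph_0}$.
Define
\[
A=\{a_{ij}: i,j\in\N,\ i<j\},\qquad
a_{ij}=\bigl(\{i,j\},\ \{n\in\N:n>j\},\ 0\bigr).
\]
Then $1\notin A$ and $a_{ij}^2=1$. Moreover,
\begin{equation}\label{shift}
a_{ij}\text{ and }a_{jk}\text{ do not commute}\qquad(i<j<k),
\end{equation}
since for this pair the sum in \eqref{comm} is $0+1$.

\subsection*{Step 1: $A$ is unconditionally closed}
Fix a Hausdorff group topology on $G$ and a point $g=(F,S,\eps)$. As finite
sets are closed, it suffices to find a neighbourhood of $g$ that meets $A$
in a finite set.

The set of commuting pairs equals $\{(x,y):xyx^{-1}y^{-1}\ne z\}$, so it
is open in $G\times G$. Hence every centralizer $C(h)$ is open. Also, since
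$(g,g)$ is a commuting pair, $g$ has a neighbourhood $U$ whose elements
commute with one another. By \eqref{shift}, the sets
\[
L=\{i:a_{ij}\in U\text{ for some }j\},\qquad
R=\{j:a_{ij}\in U\text{ for some }i\}
\]
are disjoint. By \eqref{comm}, the elements
$b=(\varnothing,L\setminus F,0)$ and $c=(\varnothing,R\setminus F,0)$
commute with $g$. Thus $W=U\cap C(b)\cap C(c)$ is a neighbourhood of $g$.

Let $a_{ij}\in W$. Then $\{i,j\}\cap L=\{i\}$ and $\{i,j\}\cap R=\{j\}$.
By \eqref{comm}, commuting with $b$ forces $i\in F$, and commuting with $c$
forces $j\in F$. Since $F$ is finite, so is $W\cap A$.

\subsection*{Step 2: $A$ is not algebraic}
Since $1\notin A$, it suffices to show that every finite union of
elementary algebraic sets that contains $A$ also contains~$1$. So suppose
that every element of $A$ satisfies one of the equations
$w_1(x)=1,\dots,w_n(x)=1$. Let $g_t=(F_t,S_t,\eps_t)$, $1\le t\le m$, be
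all their coefficients, and let $D$ be the finite set
$F_1\cup\dots\cup F_m$.

By the pigeonhole principle there are $i<j$, larger than every element of
$D$, such that each $S_t$ contains both or neither of $i$ and $j$. By
\eqref{comm}, the element $a=a_{ij}$ commutes with every $g_t$. Choose $r$
with $w_r(a)=1$. Moving all occurrences of $a^{\pm1}$ to the right and
using $a^2=1$, we get
\[
1=w_r(a)=w_r(1)\,a^e\qquad\text{for some }e\in\{0,1\}.
\]
So $w_r(1)$ is $1$ or $a$. But $w_r(1)$ is a product of coefficients, so
its first coordinate is a subset of $D$, whereas that of $a$ is not.
Therefore $w_r(1)=1$, as required. This proves Theorem~\ref{main}.\qed

\section{A variant of the least possible cardinality}\label{aleph}

By Markov's theorem~\cite{M46}, a counterexample must be an uncountable
group. Under CH the group above has cardinality $\aleph_1$. To reach this
cardinality in ZFC, we replace the shift graph by Sierpi\'nski's comparison
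of two orders~\cite{Sie}.

\begin{proposition}[ZFC]
Some nilpotent group of class $2$ and cardinality $\aleph_1$ contains a
nonalgebraic unconditionally closed set.
\end{proposition}

\begin{proof}
Choose $X\subseteq\R$ of cardinality $\aleph_1$ such that
$X\cap(r,\infty)$ is uncountable for every $r\in\R$. Let $\prec$ be a
well-ordering of $X$ of type $\omega_1$, and let $<$ be the usual order.
Form the group of Section~\ref{proof} with $X$ in place of $\N$. For
$p\in X$ put
\[
I_p=\{q\in X:q\prec p\},\qquad
T_p=\{q\in X:p\prec q,\ q<p\},\qquad
a_p=(\{p\},T_p,0).
\]
Each $I_p$ is countable, and $a_p^2=1$. Let $K$ be the subgroup generated
by all $a_p$ and all $(\varnothing,I_p\setminus F,0)$ with $p\in X$ and
$F\subseteq X$ finite. It has class $2$ and cardinality $\aleph_1$. Let
$B=\{a_p:p\in X\}$.

\emph{$B$ is unconditionally closed in $K$.}
Fix a Hausdorff group topology on $K$ and $g=(F,S,\eps)\in K$. As in
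Step~1, centralizers are open and $g$ has a neighbourhood $U$ of pairwise
commuting elements. For $p\prec q$, \eqref{comm} shows that $a_p$ and $a_q$
commute exactly when $p<q$. Hence $Y=\{q:a_q\in U\}$ is well-ordered by
$<$. It is therefore countable, since the gaps between its points and their
successors contain distinct rationals. So $Y\subseteq I_p$ for some $p$.
Put $b=(\varnothing,I_p\setminus F,0)\in K$. By \eqref{comm}, $U\cap C(b)$
is a neighbourhood of $g$ that contains $a_q$ only if $q\in F$. It thus
meets $B$ in a finite set.

\emph{$B$ is not algebraic in $K$.}
Suppose that $B$ is covered by the solution sets of finitely many equations
$w_r(x)=1$, with coefficients $(F_t,S_t,\eps_t)\in K$. Put
$D=\bigcup_t F_t$. Each $S_t$ is contained in a finite union of sets of the
forms $I_q$ and $T_q$. The former are countable and the latter are bounded
above in $\R$. By the choice of $X$, there is a point $p\in X$ outside
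\[
D\cup\bigcup_t S_t\cup\bigcup_{q\in D}I_q .
\]
For every $t$ we have $p\notin S_t$ and $F_t\cap T_p=\varnothing$, so $a_p$
commutes with all the coefficients. Choose $r$ with $w_r(a_p)=1$. As in
Step~2, $w_r(1)$ is $1$ or $a_p$, and the second case is impossible because
$p\notin D$. So every algebraic set containing $B$ contains $1$, while
$1\notin B$.
\end{proof}

\end{document}
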